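\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\lL}{\mathfrak{l}}
\newcommand{\nL}{\mathfrak{n}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\rL}{\mathfrak{r}}

\begin{document}

\title[Quasi-homogeneous domains and affine maps]{Quasi-homogeneous domains in flag manifolds and affine maps of the dual}
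\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Zimmer says that if $G$ is a simple Lie group and $P$ is a non-maximal parabolic subgroup, then no domain which is bounded in an affine chart of $G/P$ has a co-compact automorphism group. We give a short proof which uses neither an invariant metric nor representation theory. It rests on the fact that linear maps which send a fixed ball into a fixed bounded set are uniformly bounded. The argument also recovers the properness of the action and the dual convexity of quasi-homogeneous domains.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected non-compact simple Lie group with trivial center, and parabolic subgroups are understood to be different from $G$. Let $P \leq G$ be parabolic. To an open set $\Omega \subset G/P$ one attaches the group
\begin{align*}
\Aut(\Omega) = \{ g \in G : g\Omega = \Omega \},
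\end{align*}
and one calls $\Omega$ \emph{quasi-homogeneous} when the $\Aut(\Omega)$-translates of some compact subset of $\Omega$ cover $\Omega$. A \emph{proper domain} is a non-empty connected open set which is bounded in an affine chart, meaning that its closure in $G/P$ lies in the chart.

\subsection{Non-maximal parabolic subgroups}

Divisible convex sets provide many proper quasi-homogeneous domains in real projective space. The purpose of this note is to give an elementary proof of the following theorem of Zimmer.

\begin{theorem}\cite[Theorem 1.5]{Z2018}\label{thm:main}
If the parabolic subgroup $P \leq G$ is not maximal, then no proper domain in $G/P$ is quasi-homogeneous.
\end{theorem}

Galiay~\cite[Section 1.2]{G2024} observed that Zimmer's proof works under a weaker hypothesis, which we state as in~\cite{CG2024}.

\begin{definition}
An open set $\Omega \subset G/P$ is \emph{almost-homogeneous} if each point of $\partial \Omega$ is the limit of a sequence $\gamma_n x_n$, where $\gamma_n \in \Aut(\Omega)$ and $x_n$ converges to a point of $\Omega$.
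\end{definition}

Quasi-homogeneous sets are clearly almost-homogeneous, so Theorem~\ref{thm:main} is contained in the next statement.

\begin{theorem}\label{thm:almost}(see Section~\ref{sec:proof} below)
Suppose $P \leq G$ is a non-maximal parabolic subgroup and $\Omega \subset G/P$ is non-empty, open, and bounded in an affine chart. Then $\Omega$ is not almost-homogeneous.
\end{theorem}

\subsection{Geometric structures}

The holonomy group of a $(G,G/P)$-structure on a closed connected manifold acts co-compactly on the image of the developing map. So, as in~\cite[Theorem 1.1]{Z2018}, it follows that this image is never bounded in an affine chart when $P$ is not maximal.

\subsection{The method and earlier work}

Zimmer's proof projects $\Omega$ to $G/R$, for a parabolic subgroup $R \gneqq P$, and shows that $\Aut(\Omega)$ acts properly on the image. Properness is the difficult part. To obtain it, he embeds the flag manifold in a projective space using a representation from~\cite{GGKW2017}, constructs an invariant Carath\'eodory type metric, and shows that this metric generates the topology. He then extracts a limit of isometries, and uses irreducibility and analyticity to see that a corresponding limit of matrices is invertible. Later properness results for special flag manifolds~\cite{CG2024, G2026} also come from invariant metrics.

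We need none of these steps. A point of $G/R$ determines an affine chart of the \emph{opposite} flag manifold. If the point lies in the image of $\Omega$, then the dual of that image is a compact subset of this chart with non-empty interior. An automorphism of $\Omega$ carries one such chart to another by an affine map, and it preserves the dual. So its linear part is bounded, and the same is true of its inverse.

\begin{remark} \
\begin{enumerate}
\item The idea of enlarging $P$ and moving to the boundary along a fiber of $G/P \rightarrow G/R$ is Zimmer's. So are the dual set and its basic properties~\cite[Lemma 5.1]{Z2018}, which we reprove in Lemma~\ref{lem:dual}.
\item In real projective space, trading a pointed convex domain for its dual, viewed as a body in affine space, is a classical route to Benz\'ecri's compactness theorem~\cite{B1960}, see~\cite[Chapter 4]{G2022}. Our contribution is to notice that the properness half of that argument needs no convexity and works in every flag manifold, where it replaces the metric.
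\item The sequence $p_n$ in the proof of Proposition~\ref{prop:key} is a holonomy sequence in the language of parabolic geometries, see for instance~\cite{FM2019}.
\end{enumerate}
The proofs below use no result from these sources. They rely only on the textbook facts listed in Section~\ref{sec:parabolic}.
\end{remark}

\section{Parabolic subgroups}\label{sec:parabolic}

Fix a Cartan involution $\theta$ of $G$, and write $H^- = \theta(H)$ for a subgroup $H \leq G$. Gothic letters denote Lie algebras. Suppose $R \leq G$ is parabolic. Then $R^-$ is a parabolic subgroup opposite to $R$. Let $N_R$ be the unipotent radical of $R$ and let $L_R = R \cap R^-$. We use the following standard facts, see~\cite[Chapters I, VI, and VII]{K2002}.

\begin{enumerate}
\item[(F1)] $R = N_R \rtimes L_R$, the map $\exp : \nL_R \rightarrow N_R$ is a diffeomorphism, and $R$ is the normalizer of $\rL$ in $G$.
\item[(F2)] $\gL = \nL_R^- \oplus \lL_R \oplus \nL_R$, and $\Ad(L_R)$ preserves each summand. The Killing form puts the non-zero spaces $\nL_R$ and $\nL_R^-$ in duality.
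\item[(F3)] $G/R$ is compact, and $v \mapsto vR$ is a diffeomorphism from $N_R^-$ onto the open subset $R^-R/R$ of $G/R$.
\item[(F4)] $\Ad$ identifies $G$ with the identity component of $\Aut(\gL)$, a closed subgroup of $\SL(\gL)$. So if $\Ad(g_n)$ is bounded in $\End(\gL)$, then $g_n$ has a convergent subsequence.
\end{enumerate}

The \emph{affine charts} of $G/R$ are the $G$-translates of $R^-R/R$. All of this applies equally to $R^-$.

\section{Affine maps of a chart}

Fix a parabolic subgroup $R \leq G$, write $N = N_R$ and $L = L_R$, and consider the affine chart
\begin{align*}
\Bb := RR^-/R^- \subset G/R^-.
\end{align*}
It is $R$-invariant. If we identify $\Bb$ with $N$ using (F3), then $p = u\ell$, with $u \in N$ and $\ell \in L$, acts by the affine map
\begin{align*}
p \cdot v = u \, (\ell v \ell^{-1}).
\end{align*}

\begin{lemma}\label{lem:affine}
Suppose $U, U' \subset \Bb$ are non-empty open sets and $C \subset \Bb$ is compact. If $p_n \in R$ satisfies $p_n \cdot U \subset C$ and $p_n^{-1} \cdot U' \subset C$ for all $n$, then $p_n$ has a convergent subsequence.
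\end{lemma}

\begin{proof}
Write $p_n = u_n \ell_n$ as above. For $v, w \in U$ we have
\begin{align*}
\ell_n (v^{-1} w) \ell_n^{-1} = (p_n \cdot v)^{-1} (p_n \cdot w) \in C^{-1}C.
\end{align*}
So the linear maps $\Ad(\ell_n)|_{\nL}$ send $\log(U^{-1}U)$, a neighborhood of $0$, into the compact set $\log(C^{-1}C)$. Hence they are uniformly bounded. The same argument for $p_n^{-1} \in N\ell_n^{-1}$ bounds $\Ad(\ell_n^{-1})|_{\nL}$, and therefore bounds its transpose under the Killing form, which is $\Ad(\ell_n)|_{\nL^-}$.

The subalgebra generated by $\nL$ and $\nL^-$ is normalized by $\lL$, so it is a non-zero ideal. Since $\gL$ is simple, it equals $\gL$. As $\Ad(\ell_n)$ preserves brackets, it is thus bounded on all of $\gL$, and by (F4) we may assume that $\ell_n$ converges. Then, for a fixed $v \in U$, the elements $u_n = (p_n \cdot v)\, \ell_n v^{-1} \ell_n^{-1}$ stay in a compact set as well.
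\end{proof}

\section{The dual set}\label{sec:dual}

Keep $R$ and $\Bb$ as above, and let $P \leq R$ be a parabolic subgroup of $G$. Suppose $\Omega \subset G/P$ is a non-empty open set whose closure lies in the chart $\Ab := P^-P/P$. Define
\begin{align*}
D := \bigcap_{g \in G, \ gP \in \Omega} g\Bb \ \subset \ G/R^-.
\end{align*}

\begin{example}
Let $G = \PGL_3(\Rb)$, let $G/P$ be the space of flags $(x,l)$ in the projective plane, and let $G/R$ be the plane itself. Then $G/R^-$ is the space of lines, $\Bb$ consists of the lines which miss the base point, and $D$ consists of the lines which miss $x$ for every $(x,l) \in \Omega$.
\end{example}

\begin{lemma}\label{lem:dual}
$D$ is $\Aut(\Omega)$-invariant, compact, and has non-empty interior.
\end{lemma}

\begin{proof}
Invariance is clear. The complement of $D$ is the union, over $\xi \notin \Bb$, of the sets $\{ g\xi : gP \in \Omega\}$. These are open because $g \mapsto g\xi$ is an open map. So $D$ is compact.

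If $h \in G$ is close enough to the identity, then $h^{-1}\overline{\Omega} \subset \Ab$. So whenever $gP \in \Omega$ we have $h^{-1}g \in P^-P$, and hence $g^{-1}h \in PP^- \subset RR^-$. This says that $hR^- \in D$ for all such $h$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose $\gamma_n \in \Aut(\Omega)$, $x_n \rightarrow x \in \Omega$, and $\gamma_n x_n \rightarrow bP$, where $b \in G$ satisfies $D \subset b\Bb$. Then $\gamma_n$ has a subsequence which converges in $G$, and $bP \in \Omega$.
\end{proposition}

\begin{proof}
Using local sections of $G \rightarrow G/P$, choose $a_n \rightarrow a$ and $b_n \rightarrow b$ in $G$ with $a_nP = x_n$ and $b_nP = \gamma_n x_n$. Then $p_n := b_n^{-1} \gamma_n a_n$ lies in $P \leq R$, and since $\gamma_n D = D$,
\begin{align*}
p_n ( a_n^{-1} D) = b_n^{-1} D.
\end{align*}
The compact sets $a^{-1}D$ and $b^{-1}D$ lie in $\Bb$, the first because $aP \in \Omega$ and the second by hypothesis. Let $C \subset \Bb$ be a compact neighborhood of their union, and let $W$ be a non-empty open set whose closure lies in the interior of $D$. For large $n$,
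\begin{align*}
a^{-1}W \subset a_n^{-1} D \subset C \quad \text{and} \quad b^{-1}W \subset b_n^{-1} D \subset C.
\end{align*}
So Lemma~\ref{lem:affine} applies with $U = a^{-1}W$ and $U' = b^{-1}W$. Along a subsequence, $\gamma_n = b_n p_n a_n^{-1}$ therefore converges to some $\gamma \in G$. Then $\gamma x = bP$, so $\gamma_n^{-1} bP \rightarrow x \in \Omega$. Thus $bP \in \gamma_n \Omega = \Omega$ for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:almost}}\label{sec:proof}

Translating $\Omega$, first by an element of $G$ and then by an element of $N_P^-$, we may assume that $\overline{\Omega} \subset \Ab$ and that $\Omega$ contains the base point $eP$. Choose a parabolic subgroup $R \gneqq P$, and define $\Bb$ and $D$ as above.

By (F1) and (F2) we have $\rL \supsetneq \pL$ and $\gL = \nL_P^- \oplus \pL$, so there is a non-zero $X \in \rL \cap \nL_P^-$. The curve $t \mapsto \exp(tX)P$, $t \geq 0$, is a ray in the chart $\Ab \cong \nL_P^-$. It starts in the bounded open set $\Omega$, so it meets $\partial \Omega$. This gives an element $b = \exp(tX) \in R$ with $bP \in \partial \Omega$.

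Since $eP \in \Omega$ and $b \in R$, we have $D \subset \Bb = b\Bb$. If $\Omega$ were almost-homogeneous, Proposition~\ref{prop:key} would give $bP \in \Omega$, which is impossible because $\Omega$ is open. This proves Theorem~\ref{thm:almost}, and with it Theorem~\ref{thm:main}. \qed

\section{Properness and dual convexity}

The case $R = P$ of Proposition~\ref{prop:key} recovers two more results which Zimmer derived from his metric~\cite[Corollaries 5.3 and 9.3]{Z2018}. For the almost-homogeneous form of the second, see also~\cite{CG2024, G2024}. Recall that $gP$ and $hP^-$ are \emph{opposite} when $g^{-1}h \in PP^-$. A domain $\Omega \subset G/P$ is \emph{dual convex} if for each $z \in \partial \Omega$ some point of $G/P^-$ is opposite to all points of $\Omega$ but not to $z$.

\begin{corollary}
Suppose $P \leq G$ is any parabolic subgroup and $\Omega \subset G/P$ is a proper domain. Then:
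\begin{enumerate}
\item $\Aut(\Omega)$ acts properly on $\Omega$.
\item If $\Omega$ is almost-homogeneous, then it is dual convex.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that $\overline{\Omega} \subset \Ab$ and take $R = P$, so that $g\Bb$ is the set of points opposite to $gP$.

For (1), suppose $\gamma_n \in \Aut(\Omega)$, $x_n \rightarrow x \in \Omega$, and $\gamma_n x_n \rightarrow bP \in \Omega$. Then $D \subset b\Bb$ by definition, so by Proposition~\ref{prop:key} a subsequence of $\gamma_n$ converges to some $\gamma \in G$. For $y \in \Omega$ we have $\gamma_n^{-1}\gamma y \rightarrow y$, so $\gamma y \in \Omega$, and similarly $\gamma^{-1} y \in \Omega$. Hence $\gamma \in \Aut(\Omega)$.

For (2), let $bP \in \partial \Omega$. Proposition~\ref{prop:key} shows that $D \not\subset b\Bb$, and any point of $D \setminus b\Bb$ has the required property.
\end{proof}

\end{document}
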